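\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\setcitestyle{super}

\begin{document}
\title{Rank-resolved Enskog equation for hard rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no kinetic equation for the single-particle distribution function of one-dimensional hard rods can both preserve the thermal states in a trap and reproduce the exact dynamics without a trap. We then derive a closed kinetic equation that does both, by keeping track of the rank of each rod along the line. It contains the revised Enskog equation [V. B. Bulchandani, arXiv:2309.15846] as a symmetry reduction. At any density and to all orders in the rod length, it is exact for canonical and grand canonical thermal states in any trap, and for untrapped domain walls, tagged rods and inhomogeneous states of independent contracted particles. It obeys an $H$-theorem, and in an analytic trap it has nonthermal stationary states if and only if the contracted particles remain independent. For traps of bounded curvature we bound its distance from the Newtonian dynamics uniformly in the number of rods.
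\end{abstract}
\maketitle

\section{Introduction}
Ultracold atoms in one dimension\cite{Kinoshita,Schemmer} realize gases whose interactions are integrable but whose confinement usually is not. Their ballistic-scale dynamics is described by generalized hydrodynamics (GHD)\cite{CDY,BCDF,DY}, and their eventual thermalization has been attributed to its diffusive corrections\cite{Bastianello}. Classical hard rods are a natural test of this picture\cite{Cao,Bagchi}, because two sets of exact results are available for them. In a trap, the thermal state is known for an arbitrary potential\cite{Percus76}. Without a trap, the dynamics maps to that of free particles, which has given exact tagged-particle distributions\cite{Jepsen,LP}, correlation functions\cite{LPS,Spohn} and solutions far from equilibrium\cite{Percus69,Singh,Powdel}.

It has proved difficult to accommodate both sets of results in one kinetic theory. Bulchandani\cite{B} observed that Percus's kinetic equation\cite{Percus69} fails to preserve the trapped thermal state, and repaired it using the prescription of van Beijeren and Ernst\cite{vBE}. He left open whether any single kinetic equation can preserve this state and also match the exact results without a trap. H\"ubner, Biagetti, De Nardis and Doyon\cite{H1,H2} have since shown that long-range correlations modify the untrapped dynamics already at the diffusive scale. They obtained coupled equations for the one- and two-point functions that are valid through this order, and Kundu\cite{Kundu} has extended the analysis to a second class of initial states.

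Here we answer Bulchandani's question. If the unknown is the usual single-particle distribution function, no such equation exists. If each rod also carries its rank, one exists and is as simple as the revised Enskog equation itself. Ordered densities have been used before in an approximate theory of Brownian rods\cite{WLB}, and the static formulas that we need are those of the maximum-entropy law of order statistics, due to Butucea, Delmas, Dutfoy and Fischer\cite{BDDF}. To our knowledge the kinetic equation and its exact solutions are new, in the sense that these solutions were not known to obey any common closed equation.

We begin by recalling the exact results and the revised Enskog equation. We then prove that the two requirements are incompatible, resolve the incompatibility, and obtain the exact solutions and stationary states of the resulting equation. Last, we estimate its error in traps where it is not exact.

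\section{Earlier results for hard rods}
\subsection{Dynamics without a trap}
Consider rods of unit mass and length $a$ in a smooth potential $V(x)$, with centres labelled so that $x_{k+1}-x_k\geq a$. Colliding rods exchange velocities. The label $k$, which we call the rank, never changes. In the contracted coordinates
\begin{equation}
y_k=x_k-ka,
\end{equation}
the rods become ordered point particles, of which the $k$th feels the potential $V_k(y)=V(y+ka)$. When the number of rods $N$ is fixed we also allow specular walls, which confine all the $y_k$ to a common interval.

If $V'(x+a)=V'(x)$ for all $x$, every particle feels the same force. A collision is then just a relabelling, and the contracted particles move independently\cite{Jepsen,Percus69}. We call such traps \emph{integrable}. Besides $V=0$, they include a box and uniform gravity above a floor.

By an \emph{independent state} we mean $N$ contracted particles drawn independently from a density $F(y,v)$, or a Poisson process of integrable intensity $F(y,v)$, ranked from the left as $k=1,2,\ldots$. In an integrable trap such a state remains independent, with $F$ obeying the one-particle Liouville equation.

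\subsection{The revised Enskog equation in a trap}
Let $\rho_v(x)$ be the single-particle distribution function and $n(x)=\int dv\,\rho_v(x)$. Let $p(x;v,u)$ be the density of pairs in contact, with velocity $v$ at $x$ and velocity $u$ at $x+a$. The exact equation of motion is\cite{Percus69,B}
\begin{equation}
\label{eq:bbgky}
(\partial_t+v\partial_x-V'\partial_v)\rho_v(x)=\mathcal{J}[p(x-a)](v)-\mathcal{J}[p(x)](v),
\end{equation}
where
\begin{equation}
\mathcal{J}[p](v)=\int du\,\big[(v-u)_+\,p(v,u)-(u-v)_+\,p(u,v)\big].
\end{equation}
Only approaching pairs, for which the first velocity exceeds the second, enter $\mathcal{J}$. For any function $\chi$,
\begin{equation}
\label{eq:weak}
\int dv\,\chi\,\mathcal{J}[p]=\iint_{v>u}dv\,du\,(v-u)\,p(v,u)\,[\chi(v)-\chi(u)].
\end{equation}
The revised Enskog equation\cite{B} is Eq.~\eqref{eq:bbgky} with the closure
\begin{equation}
\label{eq:ret}
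p(x;v,u)\approx\frac{\rho_v(x)\rho_u(x+a)}{\Delta(x)},\qquad \Delta(x)=1-\int_x^{x+a}ds\,n(s).
\end{equation}
This closure is exact in the grand canonical thermal state of any confining trap. In that state the velocities are Maxwellian, and Percus\cite{Percus76} showed that the potential producing a given density profile at inverse temperature $\beta$ is
\begin{equation}
\label{eq:percus}
\beta V(x)=\mathrm{const}-\log n(x)+\log\Delta(x-a)-\int_x^{x+a}ds\,\frac{n(s)}{\Delta(s-a)}.
\end{equation}
Bulchandani also showed that separable, time-reversal symmetric stationary states of the revised Enskog equation in a trap are thermal.

\section{Rank-resolved kinetic equation for hard rods}
\subsection{An obstruction and its resolution}
We first show that changing the collision integral cannot reconcile the two sets of exact results. \emph{There is no functional $\mathcal{C}$, however nonlinear or nonlocal, for which the equation $(\partial_t+v\partial_x-V'\partial_v)\rho=\mathcal{C}[\rho]$ preserves every trapped thermal state and is also obeyed by every independent state when $V=0$.}

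Let $M(v)$ be the normalized Maxwellian with $\beta=1$. Take the Poisson state with $F=m(y)M(v)$, where $m(y)=\epsilon e^{-y^2}$ and $\epsilon$ is small. The probability that $k$ particles lie to the left of $y$ is $\pi_k(y)=e^{-\mu}\mu^k/k!$, with $\mu=\int_{-\infty}^y m$. Hence $\rho_v(x)=n(x)M(v)$ and $p=c(x)M(v)M(u)$, where
\begin{equation}
n(x)=\sum_{k\geq1}m(x-ka)\,\pi_{k-1}(x-ka),\qquad c(x)=\sum_{k\geq1}m(x-ka)^2\,\pi_{k-1}(x-ka).
\end{equation}
Since $\Delta\geq1-\epsilon\sqrt{\pi}$, Eq.~\eqref{eq:percus} defines a smooth confining potential $V=-\log n+\mathcal{O}(1)$ whose thermal state has exactly the same $\rho$. In that state the role of $c$ is played by $c_{\rm th}(x)=n(x)n(x+a)/\Delta(x)$.

By Eq.~\eqref{eq:bbgky}, the two requirements give respectively
\begin{equation}
\mathcal{C}[\rho]=vM(v)[c_{\rm th}(x-a)-c_{\rm th}(x)],\qquad \mathcal{C}[\rho]=vM(v)[c(x-a)-c(x)].
\end{equation}
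Thus $c-c_{\rm th}$ is periodic. It also vanishes at infinity, so $c=c_{\rm th}$. But
\begin{equation}
c(a)=\epsilon^2+\mathcal{O}(\epsilon^3),\qquad c_{\rm th}(a)=\epsilon^2e^{-a^2}+\mathcal{O}(\epsilon^3),
\end{equation}
which is a contradiction. This is a counterpart, at finite rod length, of the observation\cite{H2,Kundu} that diffusive corrections depend on correlations as well as on $\rho$.

The two states are distinguished by the statistics of the rank. Let $f_k(y,v,t)$ be the phase-space density of the $k$th contracted particle, so that
\begin{equation}
\label{eq:sum}
\rho_v(x)=\sum_k f_k(x-ka,v),
\end{equation}
and set $n_k=\int dv\,f_k$ and $j_k=\int dv\,vf_k$. Let $p_k(y;v,u)$ be the density for particles $k$ and $k+1$ to be in contact at $y$ with velocities $v$ and $u$. A collision of this pair replaces $v$ by $u$ for particle $k$, and $u$ by $v$ for particle $k+1$. Counting gains and losses gives the exact equation
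\begin{equation}
\label{eq:exact}
D_kf_k=\mathcal{J}[p_{k-1}]-\mathcal{J}[p_k],\qquad D_k=\partial_t+v\partial_y-V_k'(y)\partial_v.
\end{equation}
Finally, let $\Delta_k(y,t)$ be the probability that $y$ lies in the gap following particle $k$. It satisfies
\begin{equation}
\label{eq:gap}
\partial_y\Delta_k=n_k-n_{k+1},\qquad\partial_t\Delta_k=j_{k+1}-j_k.
\end{equation}
Replacing $p_k$ by $f_kf_{k+1}/\Delta_k$ yields the \emph{rank-resolved Enskog equation}
\begin{equation}
\label{eq:main}
\boxed{\;D_kf_k=\mathcal{J}[G_{k-1}]-\mathcal{J}[G_k],\qquad G_k(y;v,u)=\frac{f_k(y,v)\,f_{k+1}(y,u)}{\Delta_k(y)}.\;}
\end{equation}
Together with Eq.~\eqref{eq:gap}, this is a closed system with no memory terms. For $N$ rods, $1\leq k\leq N$, $G_0=G_N=0$ and $\Delta_k=\int^y(n_k-n_{k+1})$, integrated from the left end. If the number of rods fluctuates or is infinite, $k$ runs over the positive integers or all integers.

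The collision terms integrate to zero over $v$ and cancel on summing over $k$. Equation~\eqref{eq:main} therefore conserves each $\int dy\,n_k$ and the energy $\sum_k\iint(v^2/2+V_k)f_k$.

The system is also invariant under the shift $(k,y)\to(k+1,y-a)$. Its shift-invariant solutions
\begin{equation}
\label{eq:red}
f_k(y,v)=\rho_v(y+ka),\qquad\Delta_k(y)=\Delta(y+ka),\qquad k\in\mathbb{Z},
\end{equation}
are precisely the solutions of the revised Enskog equation. Comparing with Eq.~\eqref{eq:sum}, the revised Enskog equation sums over ranks and then factorizes, whereas Eq.~\eqref{eq:main} factorizes first.

\subsection{Exact solutions of the rank-resolved equation}
Whenever $p_k=G_k$ for approaching pairs, Eq.~\eqref{eq:main} coincides with the microscopic Eq.~\eqref{eq:exact}. We now establish this identity for several families of states.

\subsubsection{Thermal states and independent states}
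\emph{Equation~\eqref{eq:main} is solved exactly by the canonical and grand canonical thermal states in any trap, and by every independent state in an integrable trap at all times.}

In Appendix~\ref{sec:app} we show that $p_k=G_k$ for every \emph{product state}
\begin{equation}
\label{eq:product}
P\propto\prod_kW_k(y_k,v_k),\qquad y_1<y_2<\cdots,
\end{equation}
whether the number of factors is fixed or summed over. Thermal states have this form, with $W_k\propto e^{-\beta(v^2/2+V_k)}$. Independent states in an integrable trap have it at every time, with $W_k=F(y,v,t)$. This proves the claim. In particular, Eq.~\eqref{eq:main} meets both of the requirements that no equation for $\rho$ can meet. For the canonical state, no thermodynamic limit is needed.

\subsubsection{Domain walls and tagged rods}
Let $V=0$, and take a Poisson process whose intensity $F_0(y,v)$ is smooth, positive and bounded by a function of $v$ with finite moments. We allow $F_0$ to jump at a point $y_*$, and we may add one extra particle at $(y_*,v_*)$. We assign rank zero to the last particle initially at or to the left of $y_*$. \emph{This ensemble solves Eq.~\eqref{eq:main} exactly for all $t>0$.}

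If $F_0$ is uniform on each side of $y_*$, the ensemble describes two generalized Gibbs states joined by removing a partition. If $F_0=\theta(v)$ and the extra particle is present, it describes the generalized Gibbs state with $\theta=\rho/(1-an)$, conditioned on a rod at $y_*$ with velocity $v_*$.

To prove the claim, set $F(y,v,t)=F_0(y-vt,v)$ and $w=(y-y_*)/t$. The rank of a particle found at $(y,t)$ is
\begin{equation}
K(y,t)=\#\{\text{free trajectories that start}>y_*\text{ and end}\leq y\}-\#\{\text{those that start}\leq y_*\text{ and end}>y\},
\end{equation}
and $\Delta_k(y,t)=\mathrm{Prob}[K(y,t)=k]$. Conditioning a Poisson process to contain a given point is the same as inserting that point into an independent copy of the process (the Mecke formula\cite{Last}). There are two cases.

A particle inserted at $(y,t)$ with velocity $u<w$ started to the right of $y_*$. It leaves the ranks of all particles on its left unchanged, and takes the next rank. Therefore
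\begin{equation}
\label{eq:right}
f_{k+1}(y,u)=F(y,u)\,\Delta_k(y),\qquad p_k(y;v,u)=f_k(y,v)\,F(y,u),\qquad u<w.
\end{equation}
A particle inserted with velocity $v>w$ started to the left of $y_*$. It leaves the ranks on its right unchanged, and takes the preceding rank. Therefore
\begin{equation}
\label{eq:left}
f_k(y,v)=F(y,v)\,\Delta_k(y),\qquad p_k(y;v,u)=F(y,v)\,f_{k+1}(y,u),\qquad v>w.
\end{equation}
The extra particle can be at $y$ only if $v_*=w$, so it is never the inserted one.

Now if $v>u$, at least one of $u<w$ and $v>w$ must hold. In either case $p_k=f_kf_{k+1}/\Delta_k$, as claimed. (The extra particle contributes a delta function to one factor. The other factor divided by $\Delta_k$ then equals $F$, so the product is well defined.)

Without the extra particle, $K$ is a difference of independent Poisson variables, with means $\mu_+$ and $\mu_-$ say. The solution is then given explicitly by Eqs.~\eqref{eq:right} and \eqref{eq:left} with
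\begin{equation}
\Delta_k=e^{-\mu_+-\mu_-}(\mu_+/\mu_-)^{k/2}I_k\big(2\sqrt{\mu_+\mu_-}\big),
\end{equation}
where $I_k$ is a modified Bessel function. For receding pairs with $v<w<u$, the ratio $G_k/p_k$ equals $\Delta_{k-1}\Delta_{k+1}/\Delta_k^2\neq1$. Molecular chaos thus holds exactly before collisions and fails after them, as Boltzmann's hypothesis requires.

\subsubsection{Correlation functions to all orders in derivatives}
Take $F_0=\theta(v)$ with the extra particle present. Then $f_0$ is the tagged-rod distribution of Jepsen\cite{Jepsen} and of Lebowitz and Percus\cite{LP}. On its own this function obeys an equation with memory, but we have just seen that the family $\{f_k\}$ does not. The sum $C_v(x,t)=\sum_kf_k(x-ka,v,t)$ is the total distribution function of Lebowitz, Percus and Sykes\cite{LPS}, from which Spohn\cite{Spohn} obtained the transport coefficients. All of these results are therefore contained in Eq.~\eqref{eq:main}.

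This also clarifies the third-order discrepancy between the revised Enskog equation and dispersive GHD\cite{DD} that was reported by Bulchandani\cite{B}. For $v>u$, either of Eqs.~\eqref{eq:right} and \eqref{eq:left} implies
\begin{equation}
p_k(y;v,u)=f_k(y,v)\theta(u)+\theta(v)f_{k+1}(y,u)-\theta(v)\theta(u)\Delta_k(y).
\end{equation}
Set $y=x-ka$ and sum over $k$. Since $\sum_k\Delta_k(x-ka)$ is the probability that $(x,x+a]$ contains no centre, we find
\begin{equation}
p(x;v,u)=C_v(x)\theta(u)+\theta(v)C_u(x+a)-\theta(v)\theta(u)\Big(1-\int_x^{x+a}ds\int dv'\,C_{v'}(s)\Big).
\end{equation}
This is Eq.~\eqref{eq:ret} expanded to first order in $C-\rho$ about the uniform state. Hence the linearized revised Enskog equation is exact at every wavenumber, and the discrepancy cannot be a departure from the exact correlation function. We do not claim this last consequence as new, since $C$ has long been known to obey a Markovian kinetic equation\cite{LPS,LPS69,ALM}. It shows that the obstruction above is a nonlinear effect.

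\subsection{Stationary states of the rank-resolved equation}
From now on $N\geq2$ is fixed. We consider \emph{regular} solutions. These are smooth probability densities $f_k$, with $f_k>0$ and $\Delta_1,\ldots,\Delta_{N-1}>0$ away from the walls, which are specular at the walls and decay fast enough to justify differentiating under integrals and integrating by parts.

As recalled in Appendix~\ref{sec:app}, there is exactly one product state $P[f]$ with marginals $f_k$. Its weights are
\begin{equation}
\label{eq:weights}
W_1=f_1e^{\Lambda_1},\qquad W_k=\frac{f_k}{\Delta_{k-1}}e^{\Lambda_k-\Lambda_{k-1}}\quad(k\geq2),\qquad\partial_y\Lambda_k=\frac{n_{k+1}}{\Delta_k},\quad\Lambda_N=0,
\end{equation}
and its Gibbs entropy is
\begin{equation}
\label{eq:S}
S[f]=-\sum_{k=1}^N\iint dy\,dv\,f_k\log f_k+\sum_{k=1}^{N-1}\int dy\,n_{k+1}\log\Delta_k+N-1.
\end{equation}

\subsubsection{Entropy never decreases}
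The following is the analogue of R\'esibois's $H$-theorem for hard spheres\cite{Resibois}. Write $\tilde G_k(v,u)=G_k(u,v)$. The streaming terms do not change the first sum in Eq.~\eqref{eq:S}, so by Eq.~\eqref{eq:weak},
\begin{equation}
-\frac{d}{dt}\sum_k\iint f_k\log f_k=\sum_k\iint\mathcal{J}[G_k]\log\frac{f_k}{f_{k+1}}=\sum_k\int dy\iint_{v>u}(v-u)\,G_k\log\frac{G_k}{\tilde G_k}.
\end{equation}
For the second sum, the continuity equation $\partial_tn_k+\partial_yj_k=0$ and Eq.~\eqref{eq:gap} give
\begin{equation}
\frac{d}{dt}\int dy\,n_{k+1}\log\Delta_k=\int dy\,\frac{n_kj_{k+1}-j_kn_{k+1}}{\Delta_k}=-\int dy\iint_{v>u}(v-u)(G_k-\tilde G_k).
\end{equation}
Adding these,
\begin{equation}
\label{eq:H}
\frac{dS}{dt}=\sum_{k=1}^{N-1}\int dy\iint_{v>u}dv\,du\,(v-u)\Big[G_k\log\frac{G_k}{\tilde G_k}-G_k+\tilde G_k\Big]\geq0.
\end{equation}
Equality holds if and only if every ratio $f_{k+1}/f_k$ is independent of $v$, that is,
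\begin{equation}
\label{eq:iso}
f_k(y,v,t)=n_k(y,t)\,\phi(y,v,t)
\end{equation}
with a velocity distribution $\phi$ common to all ranks.

\subsubsection{Isentropic solutions are microscopically exact}
\emph{If $S$ is constant in time, then $P[f]$ solves the $N$-body Liouville equation. In particular, every stationary solution comes from an invariant measure of the Newtonian dynamics.}

Let $\bar v=\int dv\,v\phi$. Equation~\eqref{eq:iso} gives $\mathcal{J}[G_k]=(v-\bar v)\phi\,n_kn_{k+1}/\Delta_k$, so that
\begin{equation}
D_k\log f_k=(v-\bar v)\Big(\frac{n_{k-1}}{\Delta_{k-1}}-\frac{n_{k+1}}{\Delta_k}\Big),
\end{equation}
where the first term is absent for $k=1$ and the second for $k=N$. It also gives
\begin{equation}
\partial_t\frac{n_{k+1}}{\Delta_k}+\partial_y\frac{j_{k+1}}{\Delta_k}=\frac{j_kn_{k+1}-n_kj_{k+1}}{\Delta_k^2}=0.
\end{equation}
We may therefore choose the integration constants in Eq.~\eqref{eq:weights} so that $\partial_t\Lambda_k=-j_{k+1}/\Delta_k$. Then
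\begin{equation}
(\partial_t+v\partial_y)\Lambda_k=(v-\bar v)\frac{n_{k+1}}{\Delta_k},\qquad(\partial_t+v\partial_y)\log\Delta_k=(v-\bar v)\frac{n_k-n_{k+1}}{\Delta_k}.
\end{equation}
On substituting these into Eq.~\eqref{eq:weights}, all terms cancel and
\begin{equation}
\label{eq:transport}
D_kW_k=0.
\end{equation}
Thus $P[f]$ is constant along trajectories between collisions. Each $W_k$ equals $\phi$ times a function independent of $v$, so $P[f]$ is also unchanged when two particles at the same point exchange velocities. Reflection at a wall preserves it by the boundary condition. This proves the claim.

\subsubsection{Stationary states are thermal unless the trap is integrable}
\emph{If $V'(x+a)\neq V'(x)$ on a dense set, the only stationary solutions are the canonical thermal states. If the trap is integrable, the stationary solutions are exactly the independent states with stationary $F$.} These alternatives exhaust all real-analytic potentials, and the first includes all strictly convex ones. We assume neither separability nor time-reversal symmetry.

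Consider first any isentropic solution. The function $\log(W_{k+1}/W_k)$ is independent of $v$, so subtracting consecutive instances of Eq.~\eqref{eq:transport} yields
\begin{equation}
\label{eq:diff}
(V_{k+1}'-V_k')\,\partial_v\log\phi=(\partial_t+v\partial_y)\log(W_{k+1}/W_k).
\end{equation}
In a stationary state each $j_k$ is constant and hence zero, so $\bar v=0$ and the $W_k$ are independent of time. If the trap is integrable, Eq.~\eqref{eq:diff} then makes all the $W_k$ proportional to a single function $F$, which is stationary by Eq.~\eqref{eq:transport}. The converse was shown above.

Now suppose that $U=V_2'-V_1'$ is nonzero on a dense set. By Eq.~\eqref{eq:diff} and continuity, $\partial_v\log\phi$ is affine in $v$ everywhere. Thus $\log W_k=-\beta v^2/2+bv+r_k$, where $\beta$, $b$ and $r_k$ may depend on $y$ and $t$. Matching powers of $v$ in Eq.~\eqref{eq:transport} gives
\begin{equation}
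\label{eq:powers}
\partial_y\beta=0,\qquad\partial_yb=\dot\beta/2,\qquad\partial_tb+\partial_yr_k+\beta V_k'=0,\qquad\partial_tr_k=bV_k'.
\end{equation}
In a stationary state $b=\beta\bar v=0$. Hence $\beta$ is constant and $r_k=-\beta V_k+\mathrm{const}$, which is the canonical thermal state.

On the infinite line the same equations determine the time-dependent isentropic solutions. Eliminating $r_k$ gives
\begin{equation}
\partial_t^2b+\dot\beta V_k'+\partial_y(bV_k')=0,
\end{equation}
and subtracting $k=1$ from $k=2$ gives $bU'+\frac32\dot\beta U=0$. If $\dot\beta\neq0$ at some time, then $b=\dot\beta(y-y_0)/2$ for some $y_0$, and $(y-y_0)^3U$ is constant. This forces $U=0$, contrary to assumption. Therefore $\beta$ is constant, $b=b(t)$ and $\ddot b+bV''=0$. Either $b=0$, or the trap is harmonic and the solution is a thermal state whose centre of mass oscillates rigidly.

\subsubsection{Comparison with the revised Enskog equation}
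The preceding calculations apply to the reduction Eq.~\eqref{eq:red}, with $\sum_k\int dy$ replaced by $\int dx$ and the constant in Eq.~\eqref{eq:S} omitted. A regular stationary state of the revised Enskog equation therefore has $\rho_v(x+a)/\rho_v(x)$ independent of $v$, and its weight $W(x,v)$ obeys $(v\partial_x-V'\partial_v)W=0$.

If $V'(x+a)\neq V'(x)$ on a dense subset of the line, it follows as before that $W\propto e^{-\beta(v^2/2+V)}$, which is Eq.~\eqref{eq:percus}. This removes both hypotheses from Bulchandani's characterization of stationary states in such traps.

The two equations differ sharply for $V=gx$ above a floor at $x=0$. There the transport equation gives $W=\Psi(v^2/2+gx)$, and the condition on $\rho_v(x+a)/\rho_v(x)$ gives
\begin{equation}
\Psi(E+ga)=\mathrm{const}\times\Psi(E).
\end{equation}
The revised Enskog equation thus allows only Boltzmann factors, up to a modulation on the microscopic energy scale $ga$. The actual gas is integrable, and is stationary for an arbitrary distribution of contracted-particle energies. Equation~\eqref{eq:main} preserves all of these states.

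\section{Accuracy of the rank-resolved equation in a general trap}
In a trap that breaks integrability, Eq.~\eqref{eq:main} is an approximation away from equilibrium. We bound its error using the relative entropy method\cite{Yau}, in the form developed for mean-field limits\cite{JW}.

Consider $N$ rods on the line with $|V''|\leq\kappa$, and let $\ell=Na$. Let $F$ be a smooth, positive probability density solving
\begin{equation}
\label{eq:euler}
\partial_tF+v\partial_yF-V'(y+\ell\Phi)\,\partial_vF=0,\qquad\Phi(y,t)=\int_{-\infty}^ydy'\int dv\,F(y',v,t).
\end{equation}
This is ballistic-scale GHD in a trap\cite{DY}, written in contracted coordinates: $NF$ equals $\rho/(1-an)$ at $x=y+\ell\Phi$. We assume that $s=\partial_v\log F$ satisfies
\begin{equation}
\label{eq:subg}
\int dv\,Fe^{\lambda s}\leq e^{\lambda^2\sigma(t)^2/2}\int dv\,F\qquad\text{for all }y\text{ and }\lambda.
\end{equation}
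This holds if $F$ is Maxwellian with inverse temperature at most $\sigma^2$. Since $\int dv\,Fs=0$, Hoeffding's lemma shows that it also holds if $|s|\leq\sigma$.

Let $Q_t=N!\prod_kF(y_k,v_k,t)$ be the corresponding independent state, and let $H(P|Q)=\int P\log(P/Q)$. Given a regular solution $f$ of Eq.~\eqref{eq:main}, let $P^{\rm ex}_t$ be the Newtonian evolution of $P[f(0)]$, with single-particle distribution $\rho^{\rm ex}$. Define
\begin{equation}
h_0=H(P[f(0)]\,|\,Q_0),\qquad\gamma(t)=\kappa\ell\sigma(t),\qquad\eta(t)=\big(2+\sqrt{h_0}\big)\exp\Big(\frac12\int_0^t\gamma\Big)-2.
\end{equation}
\emph{Then, for every $N$ and every function $\chi(x,v)$ with $|\chi|\leq1$ and $|\partial_x\chi|\leq1$,}
\begin{equation}
\label{eq:bound}
\big\|P[f(t)]-P^{\rm ex}_t\big\|_{L^1}\leq2\sqrt2\,\eta(t),\qquad\frac1N\Big|\iint dx\,dv\,\chi\,(\rho-\rho^{\rm ex})\Big|\leq\frac{4(1+\ell)(1+\eta(t))}{\sqrt N}.
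\end{equation}

To prove this, let $P$ denote either $P[f(t)]$ or $P^{\rm ex}_t$, with marginals $f_k$ and entropy $S$. Put
\begin{equation}
h(t)=H(P|Q_t)=-S-\sum_k\iint f_k\log F-\log N!.
\end{equation}
In both cases $\dot S\geq0$, by Eq.~\eqref{eq:H} or by Liouville's theorem. In both cases the collision terms cancel in the sum over $k$, because $\log F$ does not depend on $k$. Using Eq.~\eqref{eq:euler}, we obtain
\begin{equation}
\dot h\leq\langle X\rangle_P,\qquad X=\sum_k\big[V'(y_k+ka)-V'(y_k+\ell\Phi(y_k))\big]\,s(y_k,v_k).
\end{equation}
Each square bracket is at most $\kappa\ell d$ in magnitude, where $d=\max_k|k/N-\Phi(y_k)|$.

Under $Q_t$, the Dvoretzky--Kiefer--Wolfowitz--Massart inequality\cite{Massart} gives $\mathrm{Prob}(Nd^2>r)\leq2e^{-2r}$. Integrating this tail bound,
\begin{equation}
\label{eq:dkw}
\big\langle e^{qNd^2}\big\rangle_Q\leq\frac{2+q}{2-q}\leq e^{2q},\qquad0\leq q\leq1.
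\end{equation}
Under $Q_t$ the velocities are also independent given the positions. Equations~\eqref{eq:subg} and \eqref{eq:dkw} therefore yield
\begin{equation}
\big\langle e^{\lambda X}\big\rangle_Q\leq\big\langle e^{\lambda^2\gamma^2Nd^2/2}\big\rangle_Q\leq e^{\lambda^2\gamma^2},\qquad0<\lambda\gamma\leq1.
\end{equation}
We now use the entropy inequality $\lambda\langle X\rangle_P\leq h+\log\langle e^{\lambda X}\rangle_Q$ with $\lambda\gamma=\min(\sqrt h,1)$, taking limits if $h$ or $\gamma$ vanishes. This gives
\begin{equation}
\dot h\leq\gamma\big(h+2\sqrt h\big),
\end{equation}
and integration gives $\sqrt h\leq\eta$. By Pinsker's inequality both choices of $P$ lie within $\sqrt2\eta$ of $Q_t$ in $L^1$, which proves the first bound.

For the second bound, write $N^{-1}\iint\chi\rho=\langle N^{-1}\sum_k\chi(y_k+ka,v_k)\rangle_P$. Replacing $ka$ by $\ell\Phi(y_k)$ changes this by at most $\ell\langle d\rangle_P$. The entropy inequality and Eq.~\eqref{eq:dkw} with $q=1$ give $N\langle d^2\rangle_P\leq h+\log3$. Next, superadditivity of relative entropy, applied to the symmetrization of $P$, gives $H(N^{-1}\sum_kf_k|F)\leq h/N$. Applying Pinsker's inequality once more,
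\begin{equation}
\Big|\frac1N\iint\chi\rho-\iint\chi(y+\ell\Phi,v)\,F\Big|\leq\frac{\ell\sqrt{\eta^2+\log3}+\sqrt2\,\eta}{\sqrt N}\leq\frac{2(1+\ell)(1+\eta)}{\sqrt N}.
\end{equation}
This holds for both choices of $P$, and Eq.~\eqref{eq:bound} follows.

For fixed $\ell$, $F$ and $h_0$, the function $\eta$ does not depend on $N$. If the initial state is independent we may take $h_0=0$. The first bound then shows that Eq.~\eqref{eq:main} captures the entire $N$-body distribution, with an error that vanishes linearly with $\int_0^t\gamma$. The second bound shows that it has the correct ballistic limit at any curvature, although this bound is too coarse to test diffusive corrections.

\section{Conclusion}
We have shown that one kinetic equation can preserve the trapped thermal states of hard rods and match their exact untrapped dynamics, provided that its unknown is more than the usual distribution function. The rank is sufficient additional information. Resolving it leaves the form of the Enskog collision integral unchanged, yet makes molecular chaos exact for canonical equilibrium, independent states, domain walls and tagged rods. It also makes every stationary state of the kinetic theory a true invariant measure, and restores the nonthermal stationary states that the revised Enskog equation loses in a gravitational trap.

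These results have three limitations. First, we do not claim exactness for arbitrary local equilibrium initial states, for which the equations of H\"ubner \emph{et al.}\cite{H1,H2} remain the appropriate description at the diffusive scale. Second, our entropy and error estimates concern regular solutions, and we have not proved that these exist globally in a general trap or converge to equilibrium. Third, Eq.~\eqref{eq:main} has no nonthermal regular stationary states in a harmonic trap, so it does not explain the persistent nonthermal behaviour observed there\cite{Cao,Bagchi}. If that behaviour survives at infinite time, the invariant measures responsible cannot be regular product states of the form Eq.~\eqref{eq:product}. Identifying the correlations that they carry remains an open problem.

\appendix
\section{The exact contact density for ranked rods}
\label{sec:app}
This Appendix derives the static identities used above. The factorization is a rank-resolved version of Percus's method\cite{Percus76,B}. The inversion and the entropy formula are due to Butucea \emph{et al.}\cite{BDDF}; we include short proofs in our notation.

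\subsection{From weights to marginals}
For a product state Eq.~\eqref{eq:product} with normalization $Z$, define the one-sided partition functions
\begin{equation}
Z^-_k(y)=\int_{y_1<\cdots<y_k<y}\prod_{i=1}^kW_i\,dy_i\,dv_i,\qquad Z^+_k(y)=\int_{y<y_k<\cdots<y_N}\prod_{i=k}^NW_i\,dy_i\,dv_i,
\end{equation}
with empty products equal to one. If the number of rods fluctuates, $Z_k^+$ is summed over $N\geq k-1$. In either ensemble,
\begin{equation}
\label{eq:factor}
f_k=\frac{Z^-_{k-1}W_kZ^+_{k+1}}{Z},\qquad\Delta_k=\frac{Z^-_kZ^+_{k+1}}{Z},\qquad p_k(y;v,u)=\frac{Z^-_{k-1}W_k(y,v)W_{k+1}(y,u)Z^+_{k+2}}{Z}.
\end{equation}
Multiplying out, we obtain
\begin{equation}
p_k(y;v,u)\,\Delta_k(y)=f_k(y,v)\,f_{k+1}(y,u),
\end{equation}
which is the closure in Eq.~\eqref{eq:main}.

\subsection{From marginals to weights}
Let $N$ be fixed. Equation~\eqref{eq:factor} implies $-\partial_y\log Z^+_{k+1}=n_{k+1}/\Delta_k$. Hence $Z^+_{k+1}\propto e^{-\Lambda_k}$ and $Z^-_k\propto\Delta_ke^{\Lambda_k}$, so the weights of any product state with marginals $f_k$ are given by Eq.~\eqref{eq:weights} up to constant factors.

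Conversely, define the weights by Eq.~\eqref{eq:weights}. Equation~\eqref{eq:gap} gives $\partial_y(\Delta_ke^{\Lambda_k})=n_ke^{\Lambda_k}$. Also $\Delta_ke^{\Lambda_k}$ vanishes at the left end of the interval, because $\Delta_k$ vanishes there and $\Lambda_k$ is increasing. Induction upwards in $k$ then yields $Z^-_k=\Delta_ke^{\Lambda_k}$ for $k<N$, and $Z=\int dy\,n_N=1$. Induction downwards from $Z^+_{N+1}=1$ yields
\begin{equation}
Z^+_{k+1}(y)\leq\int_ydy'\,\frac{n_{k+1}}{\Delta_k}e^{-\Lambda_k}\leq e^{-\Lambda_k(y)}.
\end{equation}
By Eq.~\eqref{eq:factor}, the $k$th marginal of $P[f]$ is therefore at most $f_k$. Both integrate to one, so they are equal.

Finally, the entropy $-\sum_k\iint f_k\log W_k$ consists of the first two terms of Eq.~\eqref{eq:S}, together with
\begin{equation}
\sum_{k=1}^{N-1}\big\langle\Lambda_k(y_{k+1})-\Lambda_k(y_k)\big\rangle=\sum_{k=1}^{N-1}\int dy\,\Delta_k\,\partial_y\Lambda_k=N-1.
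\end{equation}

\end{document}
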